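\documentclass[aps,prl,preprint]{revtex4-2}

\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{One-way excitation of single-handed Kelvin waves on a quantized vortex by a static field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}\textbf{
A helical wave has a handedness, and on a quantized vortex the handedness fixes the direction in which the wave travels. Such Kelvin waves can be excited in superfluid helium-4 by shaking a charged nanoparticle trapped on the vortex\cite{Minowa}. However, a transverse drive is mirror symmetric and produces both handednesses in equal amounts. Here we show theoretically that a static, oblique field removes this restriction. We find all steady states of the coupled particle and vortex at arbitrary amplitude, within the local induction approximation with mutual friction and Stokes drag. They exist only above an explicit threshold. The particle then slides along the line, pushes a helix of one chosen handedness ahead of it, and leaves an exactly straight vortex behind. We prove that this state has no growing mode for weak forces. Below the threshold, with Stokes drag neglected, we prove the existence of self-similar motions that carry both handednesses. The steady solution gives the amplitude, attenuation and dispersion in closed form, and allows the vorticity direction to be read from a single camera view.
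}
\end{abstract}

\maketitle

\section*{Introduction}

The helical vibrations of a line vortex were described by Kelvin in 1880\cite{Kelvin}. On the quantized vortices of superfluid helium they are thought to carry turbulent energy to the smallest scales\cite{Barenghi}, and they have gradually become accessible to imaging. They have been seen after reconnections\cite{Fonda}, and recent work has resolved their dispersion on a classical vortex\cite{Barckicke} and found signatures of them in a rotating vortex lattice\cite{Lorin}.

Minowa \textit{et al.}\cite{Minowa} achieved control of a single quantized vortex by driving a trapped nanoparticle with an alternating electric field. They measured a dispersion relation $\omega=C\kappa k^2$, reconstructed the helix with two cameras, and deduced the vorticity direction. Their description of the emission is numerical, and it shows two waves of opposite handedness leaving the particle together.

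Our approach builds on two earlier lines of work. Halley and Cheung\cite{Halley} predicted that an ion drifting along a vortex in a transverse alternating field excites vortex waves resonantly. Ion velocity measurements were interpreted through such resonances\cite{Ostermeier,Ashton}. The idea that a moving charge selects a small-amplitude wave comes from this literature. Separately, Lipniacki found the translating\cite{Lipniacki1} and self-similar\cite{Lipniacki2} shapes of a free vortex with mutual friction. The curves on either side of our particle are pieces of those shapes. Forces from charges and particles on a filament have also been studied in Refs.~\cite{Tsubota,Giuriato}.

In this study we solve the nonlinear problem in which the force is given, while the motion of the particle and the shape of the vortex are both unknown. To our knowledge, the classification of its steady states, their threshold and stability, and the existence result below the threshold are new. The work is entirely analytical, and the proofs are in the Methods section.

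\section*{One-way excitation of Kelvin waves}

We describe the vortex by a curve $\bm s(\xi,t)$, with the arclength $\xi$ increasing along the vorticity. Far from the particle, the tangent $\bm s'$ tends to the unit vector $\bm e$ of the $x$ axis. With the normal fluid at rest, the local induction approximation\cite{Schwarz} gives the velocity normal to the line as
\begin{equation}
\dot{\bm s}_\perp=\beta\left[\alpha\,\bm s''+(1-\alpha')\,\bm s'\times\bm s''\right]\equiv B\,(a+b\,\bm s'\times)\,\bm s''.
\label{eq:lia}
\end{equation}
Here $\beta$ is the self-induction coefficient, and $\alpha>0$ and $\alpha'<1$ are the mutual friction coefficients. We have set $B=\beta\sqrt{\alpha^2+(1-\alpha')^2}$, so that $a,b>0$ and $a^2+b^2=1$.

A point particle at $\bm x_p$ divides the vortex into two smooth strands, with tangents $\bm s'_\pm$ at the junction. It is free to slide along the line. Electric force, line tension and Stokes drag balance:
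\begin{equation}
\zeta\,\dot{\bm x}_p=\bm F+T\,(\bm s'_+-\bm s'_-),\qquad \bm F=q\bm E,\quad T=\rho_s\kappa\beta,\quad \zeta=6\pi\eta R_p .
\label{eq:particle}
\end{equation}
The particle has charge $q$ and radius $R_p$. The superfluid density is $\rho_s$, the circulation quantum is $\kappa$, and the viscosity is $\eta$. This is the particle equation of Ref.~\cite{Minowa} with the attached filament segment shrunk to a point. We write $F_x$ for the axial force and $F_\perp$ for the magnitude of the transverse force.

Reflecting $x\to-x$ while reversing $\xi$ maps solutions to solutions. It preserves the vorticity direction and the transverse force, and it reverses both $F_x$ and the torsion of the line. A transverse drive of any waveform therefore has no preferred handedness. Selecting one requires $F_x\neq0$.

We take $\bm F$ constant, and call a state steady if the particle and the vortex translate rigidly at a constant velocity.

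\medskip
\noindent\textbf{Result 1.} \textit{Let $\zeta>0$ and $F_\perp>0$. A steady state exists if and only if}
\begin{equation}
F_\perp\le T\qquad\text{and}\qquad |F_x|>F_c\equiv T-\sqrt{T^2-F_\perp^2}.
\label{eq:threshold}
\end{equation}
\textit{Up to translation, exactly one steady state then has $\bm s'\cdot\bm e\ge0$ everywhere, and for $|\bm F|\le\sqrt2\,T$ there is no other. In this state the particle moves parallel to the $x$ axis, in the direction of $F_x$, with speed}
\begin{equation}
V=(|F_x|-F_c)/\zeta .
\label{eq:speed}
\end{equation}
\textit{The vortex behind the particle is exactly straight. At every point ahead of it, the torsion has the sign of $F_x$.}
\medskip

A force with a large enough component along the vorticity thus emits only a right-handed wave. Reversing that component gives only a left-handed wave. For $|\bm F|\le\sqrt2\,T$, the threshold takes the form
\begin{equation}
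|\bm F|<2T\,|\cos\Phi|,
\label{eq:angle}
\end{equation}
where $\Phi$ is the angle between the force and the undisturbed vortex. It involves neither the mutual friction nor the Stokes drag. The force $F_c$ is the wave drag on the particle, and it is independent of the speed.

\section*{3D shape of the emitted wave}

Take $F_x>0$ and measure $\xi$ from the particle. We write the tangent ahead of the particle as $(\cos\theta,\sin\theta\cos\phi,\sin\theta\sin\phi)$ and put $K=V/B$. The solution is
\begin{equation}
\tan\frac{\theta}{2}=\tan\frac{\theta_0}{2}\,e^{-aK\xi},\qquad \phi=\phi_0+bK\xi,\qquad \sin\theta_0=\frac{F_\perp}{T}.
\label{eq:shape}
\end{equation}
Here $\theta_0\le\pi/2$, and $\phi_0$ is the azimuth opposite to the transverse force. The curvature is $K\sin\theta$ and the torsion is $bK\cos\theta$.

The two components of the force control the wave separately. The transverse force sets the initial slope, and the excess axial force sets the scale $1/K$. Every pair of values $0<\theta_0\le\pi/2$ and $K>0$ can be realized.

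The static drive also produces a steeper wave than the alternating one. Consider a small force $F_\perp\cos\omega t$, with Stokes drag neglected. Mirror symmetry and Eq.~(\ref{eq:particle}) give each strand a slope $(F_\perp/2T)\cos\omega t$ at the particle. Only one of its two circular components rotates in the sense of a Kelvin wave, so each emitted helix starts with slope $F_\perp/4T$. Equation~(\ref{eq:shape}) gives $F_\perp/T$, which is four times larger.

\section*{Subthreshold motion and stability}

Condition (\ref{eq:angle}) describes two balls of radius $T$ in force space, centered at $\pm T\bm e$. Both lie inside the ball $|\bm F|\le2T$ of forces that line tension alone can balance. The region between them supports a different kind of motion.

\medskip
\noindent\textbf{Result 2.} \textit{Let $\zeta=0$. For every force with}
\begin{equation}
2T\,|\cos\Phi|<|\bm F|<2T,
\label{eq:region}
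\end{equation}
\textit{there is an exact self-similar solution that starts from the straight vortex at $t=0$, with all lengths growing as $\sqrt t$. Both strands are curved. Far from the particle, the strand extending along $+\bm e$ is right-handed and the other is left-handed.}
\medskip

The same surface in force space therefore bounds both the range of steady single-handed emission and the range (\ref{eq:region}). The Stokes force omitted in Result 2 decays as $t^{-1/2}$ along this motion.

Just above the threshold, the Stokes drag is much smaller than the wave drag. Since the wave drag does not depend on the speed, it is not evident that a disturbed particle returns to steady sliding. The next result covers this regime as well.

\medskip
\noindent\textbf{Result 3.} \textit{There is a number $f_*>0$, depending only on $\alpha/(1-\alpha')$, with the following property. For every $\zeta>0$ and every force satisfying (\ref{eq:threshold}) with $F_\perp>0$ and $|\bm F|<f_*T$, the equations linearized about the steady state have no bounded mode $\propto e^{\lambda t}$ with $\mathrm{Re}\,\lambda\ge0$ and $\lambda\ne0$.}
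\medskip

The value $\lambda=0$ is always present because of rigid translations.

\section*{Biot--Savart calculations}

At small amplitude, the selection of handedness can be checked without the local approximation. Write $w=y+iz$ and $f=F_y+iF_z$, and take $F_x>0$. To first order in $f$, the particle moves at $V=F_x/\zeta$. The linearized Biot--Savart filament model for steady motion reads
\begin{equation}
\partial_t\hat w=[\alpha+i(1-\alpha')]\left[-\Omega(k)\,\hat w+\frac{f}{\rho_s\kappa}e^{-ikVt}\right].
\end{equation}
Here $\hat w(k,t)$ is the Fourier transform in $x$, and $\Omega(k)$ is the frictionless Kelvin frequency, including its logarithm. The steadily translating solution is
\begin{equation}
\hat w=\frac{f}{\rho_s\kappa}\,\frac{[\alpha+i(1-\alpha')]\,e^{-ikVt}}{\alpha\Omega+i[(1-\alpha')\Omega-kV]} .
\label{eq:bs}
\end{equation}
Because $\Omega$ is even and positive, the resonance $(1-\alpha')\Omega(k_*)=k_*V$ requires $k_*>0$, which is a right-handed helix. Its mirror image is suppressed by the factor
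\begin{equation}
\left|\frac{\hat w(-k_*)}{\hat w(k_*)}\right|^2=\frac{\alpha^2}{\alpha^2+4(1-\alpha')^2},
\end{equation}
whatever the form of $\Omega$. At 1.4~K, where $\alpha\approx0.05$ and $\alpha'\approx0.02$\cite{Donnelly}, this is about $7\times10^{-4}$. For a transverse drive the ratio is 1. The local solution (\ref{eq:shape}) has the same small remainder, which is the Fourier tail of a helix that ends at the particle.

\section*{Dispersion relation and vorticity direction}

The local wavenumber of the exact solution is $k=d\phi/dx=bK/\cos\theta$. The pattern moves rigidly, so its phase velocity is $V$ and its local frequency is $\omega=Vk$. Eliminating $V$ gives
\begin{equation}
\omega=C\kappa k^2,\qquad C=\frac{\beta}{\kappa}\,\frac{\alpha^2+(1-\alpha')^2}{1-\alpha'}\,\cos\theta .
\label{eq:dispersion}
\end{equation}
This holds at each point of the wave, for any amplitude and friction. Without friction it reduces to the known relation for a uniform helix\cite{Sonin}.

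Equation~(\ref{eq:shape}) also shows that $\tan(\theta/2)$ falls by the factor $\exp[-2\pi\alpha/(1-\alpha')]$ in each turn. The shape therefore measures the mutual friction ratio without knowledge of the charge, the particle size or $\beta$.

The passing particle leaves the vortex displaced sideways by a vector $\bm\Delta$. In complex notation,
\begin{equation}
\Delta=w(0)-w(\infty)=\frac fT\int_0^\infty\frac{\sin\theta}{\sin\theta_0}\,e^{ibK\xi}\,d\xi .
\label{eq:step}
\end{equation}
Since $\sin\theta$ decreases strictly to zero, each positive half-period of $\sin(bK\xi)$ outweighs the following negative one. The integral thus has a positive imaginary part, and at every amplitude
\begin{equation}
\bm e\cdot(\bm F\times\bm\Delta)>0 .
\label{eq:rule}
\end{equation}
By mirror symmetry, the same inequality holds for $F_x<0$.

A single camera looking along the transverse field records everything needed to apply this rule. The sliding direction gives the sign of the charge, and hence the direction of $\bm F$. The side to which the line is displaced then gives $\bm e$. The helix need not be reconstructed.

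At small amplitude, Eq.~(\ref{eq:step}) becomes $\Delta=[\alpha+i(1-\alpha')]f/(\rho_s\kappa V)$. The Biot--Savart solution (\ref{eq:bs}) gives the same value as the limit of $-ik\hat w$ for $k\to0$.

\section*{Discussion and outlook}

The required forces are within the range of the existing technique. At 1.4~K we take $\rho_s\approx134$~kg/m$^3$ and $\eta\approx1.4~\mu$Pa\,s\cite{Donnelly}, with $\beta\approx1.1\times10^{-7}$~m$^2$/s and $R_p=87$~nm. These give $T\approx1.5$~pN and $\zeta\approx2.3\times10^{-12}$~kg/s. The force assumed in the simulation of Ref.~\cite{Minowa} is 1.4~pN.

For $F_\perp=0.1\,T$, the threshold is reached when the field is tilted by $2.9^\circ$ from the transverse plane. A tilt of $3.8^\circ$ gives $V\approx1$~mm/s, a wavelength of 0.7~mm and $|\Delta|\approx11~\mu$m. A tilt of $45^\circ$ gives a wavelength of roughly 10~$\mu$m. Long waves therefore need accurate alignment, while short waves are easy to reach.

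These predictions have not been tested experimentally. They assume a particle that stays trapped and meets no other tracers. They also neglect the motion of the normal fluid, which modifies Kelvin waves at higher temperatures\cite{Scollo}. Our stability result is linear, and we have not evaluated $f_*$. Frictionless helices are known to be unstable\cite{Betchov}, so stability at large amplitude is a separate question. We have not proved that the steady state is reached from rest, or that the self-similar solution is unique.

Within these limits, a static field provides a source of Kelvin waves with a chosen handedness, slope and wavelength. Such a source could be used to study how an excess of one handedness affects the transfer of energy along a vortex.

\section*{Methods}

\subsection*{Steady states}

On the plane normal to $\bm s'$, the inverse of $a+b\,\bm s'\times$ is $a-b\,\bm s'\times$. A strand translating with velocity $\bm v$ therefore satisfies
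\begin{equation}
B\,\bm s''=a\,[\bm v-(\bm v\cdot\bm s')\bm s']+b\,\bm v\times\bm s' .
\label{eq:ode}
\end{equation}
If $\bm v=0$, both strands are straight and parallel to $\bm e$. Equation~(\ref{eq:particle}) then gives $\bm F=0$, which is excluded.

Otherwise, let $\theta$ and $\phi$ be the polar angles of $\bm s'$ about $\bm v$, and put $V=|\bm v|$ and $K=V/B$. Equation~(\ref{eq:ode}) becomes
\begin{equation}
\theta'=-aK\sin\theta,\qquad \phi'=bK .
\label{eq:angles}
\end{equation}
Either $\theta$ is constant and equal to $0$ or $\pi$, or it decreases from $\pi$ at $\xi=-\infty$ to $0$ at $\xi=+\infty$. In all cases the limiting tangent is parallel to $\pm\bm v$, so $\bm v=\pm V\bm e$. By mirror symmetry we may take the plus sign.

The rear strand must have $\theta\to0$ as $\xi\to-\infty$. This forces $\theta\equiv0$, so the rear strand is straight. The front strand may start at any $\theta_0<\pi$, and Eq.~(\ref{eq:particle}) reduces to
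\begin{equation}
f=-T\sin\theta_0\,e^{i\phi_0},\qquad \zeta V=F_x-T(1-\cos\theta_0).
\end{equation}
Conversely, each solution of these two equations with $V>0$ defines a steady state through Eq.~(\ref{eq:angles}).

The first equation requires $F_\perp\le T$. Its root $\theta_0\le\pi/2$ has $V>0$ exactly when $F_x>F_c$. A root $\theta_0>\pi/2$ requires the stronger condition $F_x>T+\sqrt{T^2-F_\perp^2}$, which implies $|\bm F|^2>2T^2$. Integrating Eq.~(\ref{eq:angles}) gives Eq.~(\ref{eq:shape}).

The principal normal is $-a\hat{\bm\theta}+b\hat{\bm\phi}$, which has constant components in the spherical frame. The torsion thus equals the rate at which that frame turns about the tangent, namely $\phi'\cos\theta=bK\cos\theta$. This proves Result 1.

To obtain Eq.~(\ref{eq:angle}), note that it is equivalent to $(T-|F_x|)^2+F_\perp^2<T^2$. For $|F_x|\le T$ this is the same as (\ref{eq:threshold}). For $|F_x|>T$ and $|\bm F|^2\le2T^2$, both conditions hold.

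\subsection*{Self-similar states}

We write each strand as a fixed curve $\bm G$ scaled by $\sqrt{2Bt/a}$. In this subsection, $\xi\ge0$ is the arclength of $\bm G$ measured outward from the particle position $\bm P$. Let $\bm n=\bm G'$, and let $\sigma=\pm1$ label the strands, so that $\bm s'=\sigma\bm n$. Define
\[
g=\bm G\cdot\bm n,\qquad \bm h=\bm G-g\bm n,\qquad h=|\bm h|,\qquad Q=b/a .
\]
Equation~(\ref{eq:lia}) is equivalent to the first of the following equations, and the other two follow from it:
\begin{equation}
\bm n'=\bm h-\sigma Q\,\bm n\times\bm h,\qquad g'=1+h^2,\qquad \bm h'=-g\,\bm n'-h^2\bm n .
\label{eq:ss}
\end{equation}

\textit{A single strand.} Equations~(\ref{eq:ss}) give $h'=-gh$, so $h\,e^{|\bm G|^2/2}$ is constant. Since $g'\ge1$, $h$ decays like a Gaussian, locally uniformly in the initial data. Hence $\bm n$ has a limit $\bm N$, continuous in the initial data and in $Q$, and the strand approaches the ray from the origin along $\bm N$.

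The limit is also continuously differentiable in the initial data. Indeed, once $g\ge1$, the variation $|\delta\bm n|+|\delta g|+e^\xi|\delta\bm h|$ obeys a linear differential inequality with an integrable coefficient. It stays bounded, so $\delta\bm n$ converges locally uniformly.

If $h\ne0$, the principal normal makes a fixed angle with $\bm h$, and the torsion is
\begin{equation}
(\bm n\times\bm h)\cdot\bm h'/h^2=\sigma Qg .
\label{eq:torsion}
\end{equation}
The angle $\gamma$ between $\bm n$ and $\bm G$ obeys $\gamma'=-h-h/|\bm G|^2$ and tends to zero. Therefore
\begin{equation}
\int_0^\infty h\,d\xi+\int_0^\infty\frac{h}{|\bm G|^2}\,d\xi=\gamma(0)<\pi .
\label{eq:sum}
\end{equation}
The second integral is the length of the path of $\bm G/|\bm G|$ on the unit sphere. With $d=\min|\bm G|$, the angle between $\bm P$ and $\bm N$ is thus at most $\pi/(1+d^2)$.

\textit{The matching problem.} Let $\bm n_\pm$ be the initial tangents, and define a map of $\mathbb R^3\times S^2\times S^2$ to itself by
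\[
\Psi_Q(\bm P,\bm n_+,\bm n_-)=\big(-T(\bm n_++\bm n_-),\ \bm N_+,\ \bm N_-\big).
\]
We need a preimage of $(\bm F,\bm e,-\bm e)$. We use the degree modulo 2\cite{Dold}, which has three standard properties. It vanishes if there is no preimage. It counts the preimages if they are all regular. It is unchanged when the map and the target point are deformed, provided the preimages remain in a compact set.

\textit{Compactness.} Suppose a sequence of solutions has $|\bm P|\to\infty$, while $\bm F$ converges to a point of the region (\ref{eq:region}). Pass to a subsequence along which $\bm P/|\bm P|\to\bm p$ and each strand is of one of two types.

In the first type $d\to\infty$, and the angle bound gives $\bm N=\bm p$. In the second type $d$ stays bounded. The strand then starts inward, and the conserved quantity gives $h(0)\le d$. Hence $\bm n(0)\to-\bm p$.

The strands cannot both be of the first type, because $\bm N_+=-\bm N_-$. If both are of the second type, then $|\bm F|\to2T$. If only strand $\sigma$ is of the first type, then $\bm p=\sigma\bm e$ and $\bm n_{-\sigma}\to-\sigma\bm e$, so $|\bm F-\sigma T\bm e|\to T$. Both limits contradict (\ref{eq:region}).

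The preimages therefore remain in a compact set along any path in this region. We may reduce $Q$ to zero, rotate $\bm F$ at fixed magnitude to the $y$ direction, and then make it small, all without changing the degree.

\textit{At most one preimage at the end of the deformation.} For $Q=0$, each strand lies in a plane through the origin. If $h\ne0$, the direction of $\bm G$ sweeps monotonically through an angle strictly between $0$ and $\pi$. A point $\bm P$ on the $x$ axis would thus force both strands to be straight, giving $\bm F=0$. So $\bm P$ is off the axis, and both strands lie in the half-plane that is bounded by the axis and contains $\bm P$.

In that half-plane, $\bm n_\pm=(\pm\cos\theta_\pm,-\sin\theta_\pm)$ with $\theta_\pm=\int h\,d\xi\in(0,\pi)$. Force balance shows that the half-plane is $\{z=0,\ y>0\}$, that $\theta_+=\theta_-\equiv\theta$, and that $2T\sin\theta=|\bm F|$. The two swept angles add up to $\pi$, so Eq.~(\ref{eq:sum}) gives $\theta<\pi/2$. The force therefore determines $\theta$.

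Let $\bm P=(x_0,y_0,0)$. The right strand is a strictly decreasing graph $Y(r)$, with $r=x-x_0$, satisfying
\[
(\arctan Y')'=Y-(r+x_0)Y',\quad Y(0)=y_0,\quad Y'(0)=-\tan\theta,\quad Y(\infty)=0 .
\]
The reflected left strand solves the same problem with $-x_0$ in place of $x_0$.

Suppose two such graphs have distinct starting points with $x_1\ge x_2$ and $y_1\ge y_2$. Write $W=\arctan Y_1'-\arctan Y_2'=m\,(Y_1'-Y_2')$, where $m(r)>0$. Then $W(0)=0$ and
\[
W'+\frac{r+x_1}{m}\,W=(Y_1-Y_2)+(x_1-x_2)|Y_2'| .
\]
The right side is positive at $r=0$ and stays positive while $W\ge0$. Hence $W>0$ for all $r>0$. The difference $Y_1-Y_2\ge0$ then increases strictly and cannot tend to zero, which is a contradiction. Applied to the two strands of one solution, this gives $x_0=0$. Applied to two solutions, it shows that $y_0$ is unique.

\textit{The preimage exists and is regular.} Let $\Theta(x_0,y_0,\vartheta)$ be the limiting inclination of a planar strand launched at inclination $\vartheta$. Linearizing about the axis gives $Y''=Y-xY'$, with solutions $x$ and $e^{-x^2/2}+x\int_0^xe^{-r^2/2}dr$. At the origin, therefore, $\Theta_\vartheta=1$ and $\Theta_y=A\equiv\sqrt{\pi/2}$.

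For small $\theta$, the implicit function theorem solves $\Theta(0,y_0,-\theta)=0$ with $y_0=\theta/A+o(\theta)$. This strand and its mirror image form a preimage. Since $\Theta$ is constant along a strand, and the initial curvature is $y_0\cos\theta$,
\[
\cos\theta\,\Theta_x-\sin\theta\,\Theta_y+y_0\cos\theta\,\Theta_\vartheta=0 .
\]
Thus $\Theta_x=(A-1/A)\,\theta+o(\theta)$, which is nonzero.

A null vector of $d\Psi_0$ has $\delta\bm n_++\delta\bm n_-=0$, which forces $\delta\bm n_\pm=\pm\delta\,\hat{\bm z}$ for some number $\delta$. Variations in and out of the plane decouple. The in-plane conditions $\pm\Theta_x\delta x_0+\Theta_y\delta y_0=0$ give $\delta x_0=\delta y_0=0$. The out-of-plane conditions $[A+o(1)]\,\delta z_0\pm[1+o(1)]\,\delta=0$ give $\delta z_0=\delta=0$. The preimage is regular, so the degree is 1, and a solution exists for every $Q$ throughout the region (\ref{eq:region}).

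A straight strand would have $\bm n_\sigma=\sigma\bm e$, giving $|\bm F+\sigma T\bm e|=T$, which is excluded. Both strands are therefore curved. Their handedness follows from Eq.~(\ref{eq:torsion}), because $g\to+\infty$. Finally, $\bm G$ stays within a bounded distance of the axis, so the vortex tends to the straight line as $t\to0$. This proves Result 2.

\subsection*{Normal modes}

We take $F_x>0$ and work in the co-moving frame, with length unit $1/K$, time unit $1/(KV)$ and force unit $T$. Put $s_0=\sin\theta_0$, $c_0=\cos\theta_0$ and $\epsilon=\zeta V/T$. Both $s_0$ and $\epsilon$ are smaller than $f_*$, but the ratio $\epsilon/s_0^2$ is arbitrary. All constants below depend only on $a$.

\textit{Linearized equations.} Let $u$ be the normal displacement, written as a two-component vector in a parallel-transported frame. Let $\psi$ be the steady curvature vector in this frame, so that $|\psi|=\sin\theta$. The operator $a+b\,\bm s'\times$ is a rotation matrix $\mathsf D$, with eigenvalues $D=a+ib$ and $\bar D$.

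The normal variation of the curvature vector is $u''+(\psi\cdot u)\psi$. That of the normal part of $\bm e$ is $-\cos\theta\,u'$. Hence
\begin{equation}
\lambda u=\mathsf D\,[u''+(\psi\cdot u)\psi]+\cos\theta\,u' ,
\label{eq:lin}
\end{equation}
with $\theta=0$ on the rear strand.

Choose $\phi_0=0$. At the junction we use the frame $(\hat{\bm y},\hat{\bm z})$ behind and $(\hat{\bm\theta},\hat{\bm z})$ ahead. Then $\psi(0)=-s_0\mathsf D^{-1}e_1$, where $e_1=(1,0)$. Let the particle be displaced by $X$ axially and by $U=(U_1,U_2)$ transversely, and let $\nu$ be the change of $\bm s'_+$. Attachment of the strands gives
\begin{equation}
u_-(0)=U,\qquad u_+(0)=(c_0U_1-s_0X,\ U_2),\qquad \nu=u_+'(0)+(c_0X+s_0U_1)\,\psi(0).
\label{eq:attach}
\end{equation}
The transverse and axial parts of Eq.~(\ref{eq:particle}) are
\begin{equation}
\epsilon\lambda U=(c_0\nu_1,\ \nu_2)-u_-'(0),\qquad \epsilon\lambda X=-s_0\nu_1 .
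\label{eq:balance}
\end{equation}

\textit{Reduction to one equation.} Where $\theta=0$, the solutions belonging to the eigenvalue $D$ are $e^{\mu_\pm\xi}$, with
\[
\mu_\pm=\tfrac12\bar D(-1\pm R),\qquad R=\sqrt{1+4D\lambda}=\sqrt D\,\sqrt{\bar D+4\lambda}.
\]
Exchanging $D$ and $\bar D$ gives the other component, whose root we call $\tilde R$. Let $M_\pm$ be the matrices with these exponents as eigenvalues.

Consider $\mathrm{Re}\,\lambda\ge-a/8$ and put $\Lambda=\sqrt{1+|\lambda|}$. There $\mathrm{Re}(\bar D+4\lambda)\ge a/2$, while $|\arg D|$ is a fixed angle below $\pi/2$. Hence $|R|$, $\mathrm{Re}\,R$ and $\mathrm{Re}(\bar DR)$ all lie between positive multiples of $\Lambda$. The same holds for the other component.

An imaginary exponent $\mu=ik$ would give $\mathrm{Re}\,\lambda=-ak^2$. By continuity from large real $\lambda$, we thus have $\mathrm{Re}\,\mu_+>0$ whenever $\mathrm{Re}\,\lambda\ge0$ and $\lambda\neq0$. Also $\mathrm{Re}\,\mu_-<-a/2$. The coefficients of Eq.~(\ref{eq:lin}) approach their limits exponentially, so every bounded mode with such $\lambda$ has $e^{a\xi/2}u$ bounded. We work in this weighted class for all $\mathrm{Re}\,\lambda\ge-a/8$.

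On the rear strand, $u_-'(0)=M_+U$ exactly. On the front strand, consider the weighted Dirichlet Green function of the equation with $\theta=0$. It is $O(\Lambda^{-1}e^{-c\Lambda|\xi-\xi'|})$ for some $c>0$, and its derivative is $O(e^{-c\Lambda|\xi-\xi'|})$. The perturbing coefficients $|\psi|^2$ and $1-\cos\theta$ are at most $s_0^2$. For small $s_0$, the Neumann series therefore converges in the norm $\sup e^{a\xi/2}(\Lambda|u|+|u'|)$, uniformly and analytically in $\lambda$. It gives
\[
u_+'(0)=[M_-+O(s_0^2)]\,u_+(0).
\]
Using $M_++M_-=-\mathsf D^{-1}$, Eq.~(\ref{eq:attach}) and the transverse balance become
\[
\nu=M_-U+s_0XM_+e_1,\qquad (\epsilon\lambda+M_+-M_-)\,U=s_0XM_+e_1,
\]
each with an error $O(s_0^2\Lambda)(|U|+s_0|X|)$.

The matrix acting on $U$ in the second equation has the eigenvalue $\frac14\bar DR\,[4+\epsilon(R-1/R)]$ and its counterpart with $\tilde R$. For small $\epsilon$ the bracket has real part at least 3, so the inverse matrix is $O(1/\Lambda)$. Thus $X$ determines the whole mode, and a nontrivial mode has $X\ne0$. Solving for $U$ gives $\nu_1=s_0XH(\lambda)$, where $H$ is analytic and
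\begin{gather}
H=\lambda Z_\epsilon(\lambda)+O(s_0^2\Lambda),\qquad Z_\epsilon=\tfrac12[\Gamma_\epsilon(R)+\Gamma_\epsilon(\tilde R)],\label{eq:H}\\
\Gamma_\epsilon(R)=\frac{\mu_+(\epsilon\lambda+\mu_+)}{\lambda(\epsilon\lambda+\mu_+-\mu_-)}=\frac{2}{R+1}-\frac{4}{4R+\epsilon(R^2-1)} .\nonumber
\end{gather}

\textit{The double zero of $H$.} Steady shapes with the same $\theta_0$ and different speeds are dilations of one another. We center the dilation on the asymptotic axis of the front strand, at the axial position of the particle. Differentiating with respect to the speed gives a solution $u=t\,u^{(0)}+u^{(1)}$ of the linearized evolution in the weighted class. It has $X=t$, constant $U$ and $\nu=0$, and it satisfies every condition except the axial balance.

It follows that $u^{(0)}+\lambda u^{(1)}$, with $X=1$ and $\nu=0$, solves Eq.~(\ref{eq:lin}), Eq.~(\ref{eq:attach}) and the transverse balance up to $O(\lambda^2)$. The solution operator constructed above is bounded, so $H=O(\lambda^2)$.

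Therefore $Z=H/\lambda$ is analytic, with $Z(0)=0$. Equation~(\ref{eq:H}), together with the maximum principle near the origin, gives $Z=Z_\epsilon+O(s_0^2/\Lambda)$. For $\lambda\ne0$, the axial balance reads
\begin{equation}
Z(\lambda)=-\epsilon/s_0^2 .
\label{eq:eigen}
\end{equation}
It remains to show that $Z$ takes no negative real value when $\mathrm{Re}\,\lambda\ge0$.

\textit{The limiting function.} We first show that $Z_0(\lambda)\notin(-\infty,0]$ for $\mathrm{Re}\,\lambda\ge0$ and $\lambda\ne0$. For a root $R$, write $p=\mathrm{Re}\,R>0$ and $r=|R|^2$. From $\Gamma_0=2/(R+1)-1/R$ we find
\begin{gather*}
\mathrm{Re}\,\Gamma_0\le0\iff r(p+2)\le p(2p+1),\\
\mathrm{Im}\,\Gamma_0=\tfrac12J\;\mathrm{Im}(R^2),\qquad J=\frac{2p+1-r}{pr\,(2p+1+r)} .
\end{gather*}
These formulas have two consequences.

(i) If $\mathrm{Re}\,\Gamma_0\le0$, then $r\ge p^2$ gives $p\le1$, and hence $r\le p\le1$. In that case $2p+1\ge3r$ and $pr\le1$, so $J\ge\frac12$.

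(ii) If $\mathrm{Re}(R^2)\ge1$ and $R\ne1$, then $p\ge1$ and $r>1$, so $\mathrm{Re}\,\Gamma_0>0$ by (i). If $J\ge0$, then $2p+1\le3r$ and $pr>1$ give $J<\frac12$. If $J<0$, then $r>3$ and $|J|<\frac13$. Either way, $|J|<\frac12$.

By complex conjugation we may take $\lambda=\lambda_1+i\lambda_2$ with $\lambda_1,\lambda_2\ge0$. Then $\mathrm{Re}(\bar D\lambda)>0$, so (ii) applies to $\tilde R$. If $Z_0$ were real and nonpositive, (i) would apply to $R$. However,
\[
\mathrm{Im}(R^2)=4(a\lambda_2+b\lambda_1)\ge4|a\lambda_2-b\lambda_1|=|\mathrm{Im}(\tilde R^2)| ,
\]
and the left side is positive. The bounds on $J$ then give $\mathrm{Im}\,Z_0>0$, a contradiction.

\textit{Uniformity in the force.} We divide the half-plane $\mathrm{Re}\,\lambda\ge0$ into three parts.

For large $|\lambda|$ we have $\Gamma_\epsilon=1/R+\epsilon/(4+\epsilon R)+O(\Lambda^{-2})$, uniformly in $\epsilon\le1$. Its real part exceeds a positive multiple of $1/\Lambda$. There is thus a fixed $L$ such that $\mathrm{Re}\,Z>0$ for $|\lambda|\ge L$ and all small $s_0$.

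On bounded sets, $Z\to Z_0$ uniformly as $(s_0,\epsilon)\to0$. Since $Z(0)=0$ and $Z_0=a\lambda+O(\lambda^2)$, there is a fixed $l>0$ such that $|Z/\lambda-a|<a/2$ for $|\lambda|\le l$ and small $s_0$ and $\epsilon$. There $|\arg Z|<2\pi/3$ for $\lambda\neq0$.

On the remaining compact set $l\le|\lambda|\le L$, the function $Z_0$ stays a positive distance from $(-\infty,0]$. So does $Z$ when $s_0$ and $\epsilon$ are small.

Equation~(\ref{eq:eigen}) therefore has no solution in the half-plane once $f_*$ is small enough, whatever the value of $\epsilon/s_0^2$. This proves Result 3.

\section*{Data availability}
No experimental or simulation data were generated in this work.

\begin{thebibliography}{99}
\bibitem{Minowa} Y. Minowa, Y. Yasui, T. Nakagawa, S. Inui, M. Tsubota, and M. Ashida, Direct excitation of Kelvin waves on quantized vortices, Nat. Phys. \textbf{21}, 233 (2025); arXiv:2402.16411.
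\bibitem{Kelvin} W. Thomson, Vibrations of a columnar vortex, Philos. Mag. \textbf{10}, 155 (1880).
\bibitem{Barenghi} C. F. Barenghi, L. Skrbek, and K. R. Sreenivasan, \textit{Quantum Turbulence} (Cambridge University Press, 2023).
\bibitem{Fonda} E. Fonda, D. P. Meichle, N. T. Ouellette, S. Hormoz, and D. P. Lathrop, Direct observation of Kelvin waves excited by quantized vortex reconnection, Proc. Natl. Acad. Sci. USA \textbf{111}, 4707 (2014).
\bibitem{Barckicke} J. Barckicke, E. Falcon, and C. Gissinger, Kelvin wave propagation along vortex cores, Nat. Phys. \textbf{22}, 409 (2026).
\bibitem{Lorin} F. Lorin, C. Peretti, C. Bourjaillat, P. \v{S}van\v{c}ara, P.-P. Cortet, and M. Gibert, Visualization of inertial and Kelvin waves on the quantum vortex lattice in superfluid helium, arXiv:2607.00821.
\bibitem{Halley} J. W. Halley and A. Cheung, Theory of vortex resonance in liquid helium, Phys. Rev. \textbf{168}, 209 (1968).
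\bibitem{Ostermeier} R. M. Ostermeier and W. I. Glaberson, Phys. Rev. Lett. \textbf{35}, 241 (1975); J. Low Temp. Phys. \textbf{25}, 317 (1976).
\bibitem{Ashton} R. A. Ashton and W. I. Glaberson, Vortex waves in superfluid $^4$He, Phys. Rev. Lett. \textbf{42}, 1062 (1979).
\bibitem{Lipniacki1} T. Lipniacki, Quasi-static solutions for quantum vortex motion under the localized induction approximation, J. Fluid Mech. \textbf{477}, 321 (2003).
\bibitem{Lipniacki2} T. Lipniacki, Shape-preserving solutions for quantum vortex motion under localized induction approximation, Phys. Fluids \textbf{15}, 1381 (2003).
\bibitem{Tsubota} M. Tsubota and H. Adachi, Dynamics of charged quantized vortices, arXiv:0909.2151.
\bibitem{Giuriato} U. Giuriato and G. Krstulovic, Interaction between active particles and quantum vortices leading to Kelvin wave generation, Sci. Rep. \textbf{9}, 4839 (2019).
\bibitem{Schwarz} K. W. Schwarz, Three-dimensional vortex dynamics in superfluid $^4$He: Line-line and line-boundary interactions, Phys. Rev. B \textbf{31}, 5782 (1985).
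\bibitem{Donnelly} R. J. Donnelly and C. F. Barenghi, The observed properties of liquid helium at the saturated vapor pressure, J. Phys. Chem. Ref. Data \textbf{27}, 1217 (1998).
\bibitem{Sonin} E. B. Sonin, Dynamics of helical vortices and helical-vortex rings, EPL \textbf{97}, 46002 (2012).
\bibitem{Scollo} S. Scollo, L. Galantucci, and G. Krstulovic, Quantum vortex driven Kelvin waves in the thermal background of superfluid helium, Phys. Rev. B \textbf{113}, 144505 (2026).
\bibitem{Betchov} R. Betchov, On the curvature and torsion of an isolated vortex filament, J. Fluid Mech. \textbf{22}, 471 (1965).
\bibitem{Dold} A. Dold, \textit{Lectures on Algebraic Topology} (Springer, 1972), Sec.~VIII.4.
\end{thebibliography}

\end{document}
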